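# Policy optimization solves LQG in polynomial time, but plain gradient flow can fail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct policy search method for continuous-time linear quadratic Gaussian (LQG) control that converges globally in polynomial time. From any stabilizing controller, it returns an $\varepsilon$-optimal state-space controller of order at most the plant order $n$. It needs no model and no access to the plant state, keeps the loop stable throughout, and never increases the controller order beyond $n+2$. We also show that unmodified policy gradient flow has no such guarantee. For every stable plant on which feedback helps, it loses stability in finite time, at a suboptimal cost, from an open set of initial controllers.

## 1. Problem and results

Consider the plant
$$dx=(Ax+Bu)\,dt+W^{1/2}dw,\qquad dy=Cx\,dt+V^{1/2}dv,$$
with $x\in\mathbb R^n$, $u\in\mathbb R^m$, $y\in\mathbb R^p$ and independent standard Brownian motions $w,v$. We make only the standard assumptions: $Q,W\succeq0$ and $R,V\succ0$; the pairs $(A,B)$ and $(A,W^{1/2})$ are stabilizable; and $(C,A)$ and $(Q^{1/2},A)$ are detectable.

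A controller $K=(F,G,H)$ of order $q\ge0$ is
$$d\xi=F\xi\,dt+G\,dy,\qquad u=H\xi .$$
It is *stabilizing* if $\mathcal A=\begin{pmatrix}A&BH\\GC&F\end{pmatrix}$ is Hurwitz. Its cost is the stationary expectation $J(K)=\mathbb E[x^\top Qx+u^\top Ru]$. Let $J^*$ be the optimal cost over all orders. Controllers carry the Frobenius norm.

### Previous results

For state feedback, policy gradient converges globally with polynomial complexity [1]. For LQG, the best results I know are the following.

- **Landscape.** Minimal stationary points of order $n$ are optimal, but suboptimal stationary points exist and $J$ is not coercive [2]. Some degenerate saddles can be made strict by changing the realization [3]. Li, Li, Ni and Zhang [4] characterize global optimality by the vanishing of a transfer matrix. Zheng and Tang [5] prove that there are no spurious local minima at order $n$, and that appending a generic real mode to a suboptimal controller creates negative curvature. These results give no complexity bound for search at bounded order.
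- **Algorithms.** The method of [4] converges globally, but its analysis assumes a known model and its controller order grows without bound. Riemannian descent converges locally [6]. First-order scalar plants are studied in [7]. In discrete time, history-based policies give approximate stationarity [8], or optimality up to a truncation error in a model-dependent policy class [9].
- **Filtering.** Umenberger et al. [10] prove global convergence for output estimation, where there is no feedback loop. Their regularizer uses the true plant state.

LQG can also be learned by first identifying the plant [11]. The question here is whether direct search over controllers succeeds.

### New results

During training we add independent standard noise to the controller:
$$d\xi=F\xi\,dt+G\,dy+d\beta .$$
The stationary covariance $\Sigma$ of $(x,\xi)$ then solves
$$\mathcal A\Sigma+\Sigma\mathcal A^\top+\operatorname{diag}(W,\;GVG^\top+I)=0. \tag{1}$$
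Let $\tilde J\ge J$ be the resulting LQG cost. For $0<\mu\le1$ define
$$D=F+I,\qquad M=\mu^2D\Sigma_{22}D^\top,\qquad \Phi_\mu(K)=\tilde J(K)+\mu\|G\|_F^2+\|M\|_F^2 .$$
The penalties involve only the controller's parameters and its own state.

Fix a stabilizing controller $K_0$ of order $q_0$. Let $\kappa\ge2$ bound $n,m,p,q_0,\Phi_1(K_0)$ and the norms of $A,B,C,Q,W,R^{\pm1},V^{\pm1}$. We also take $\kappa$ large enough that some $0\preceq X_Q,X_W\preceq\kappa I$ satisfy
$$A^\top X_Q+X_QA+I\preceq\kappa Q,\qquad AX_W+X_WA^\top+I\preceq\kappa W. \tag{2}$$
These are the usual inequalities expressing detectability and stabilizability, so such a $\kappa$ exists. If $Q,W\succeq I/\kappa$, take $X_Q=X_W=0$. Below, "poly" denotes a universal polynomial.

**Theorem 1.** *Given $K_0$, $\kappa$ and $\varepsilon\in(0,1)$, the algorithm of Section 2 stops after $\operatorname{poly}(\kappa/\varepsilon)$ evaluations of $\Phi_\mu$ and its gradient.*

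1. *Its output has order at most $n$ and satisfies $J\le J^*+\varepsilon$.*
2. *Every controller it visits or queries is stabilizing, has cost at most $3\kappa$, and has order at most $\max(q_0,n+2)$.*
3. *The evaluations can be replaced by rollouts from rest that record only the accumulated cost and the controller's own state. A total rollout time of $\operatorname{poly}(\kappa/\varepsilon)\log(2/\rho)$ gives conclusions 1 and 2 with probability at least $1-\rho$.*

No controllability, observability or minimality constant enters the bound. The algorithm does not need to know $n$.

**Theorem 2.** *Let $A$ be Hurwitz, and suppose the cost $J_0$ of $u\equiv0$ exceeds $J^*$. For every $q\ge2$ and $\gamma>0$ there is a nonempty open set of stabilizing controllers of order $q$ from which the flow $\dot K=-\nabla J(K)$ converges in finite time to a controller that is not stabilizing. Along these trajectories, $J\ge J_0-\gamma$.*

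Thus any random initialization with positive density fails with positive probability, even at order $n$, where there are no spurious local minima. Overparameterization does not remove this failure. Liu [12] recently found boundary collisions in certain families of state-feedback problems with singular excitation. Theorem 2 holds for every nontrivial stable LQG plant, including those with $Q,W\succ0$.

Theorem 1 rests on two structural facts. Near a stationary point of $\Phi_\mu$, a controller of order above $n$ has a redundant state that can be read off from its matrices (Lemma 2). And the optimality gap of every controller is a directional derivative along one fixed filter (Lemma 4).

Lemma 2 is related to the rank conditions of Hyland and Bernstein [13], and Lemma 4 is a quantitative form of the Youla argument in [4, 5]. State augmentation appears in [3–5], and noise injection is used for coercivity in [8]. Alternating descent with rank changes is familiar from low-rank optimization.

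## 2. The algorithm

Let $c_1,c_2,c_3$ be sufficiently large absolute constants, chosen in that order. Set
$$\Omega=\kappa^{c_1},\quad \mu=\varepsilon^2\kappa^{-c_2},\quad L=\mu^{-c_3},\quad \delta=\mu^3,\quad \theta=\frac{\delta}{4L},\quad \eta=\frac{\theta^4}{8L},$$
and write $\Phi=\Phi_\mu$. Let $\Gamma$ be the boundary of the rectangle $[-\Omega,-1/\Omega]+i[-\Omega,\Omega]$.

A *probe* is a damped oscillator $\Delta(s)=\mathsf c(sI-\Lambda)^{-1}\mathsf b$, where
$$\Lambda=\begin{pmatrix}\operatorname{Re}\lambda&-\operatorname{Im}\lambda\\ \operatorname{Im}\lambda&\operatorname{Re}\lambda\end{pmatrix},\qquad\lambda\in\Gamma .$$
The matrices $\mathsf b=(\mathsf b_u,\mathsf b_y)\in\mathbb R^{2\times(m+p)}$ and $\mathsf c=\binom{\mathsf c_u}{\mathsf c_y}\in\mathbb R^{(m+p)\times2}$ each have a single nonzero entry, equal to $\pm1$. Attaching the probe to $K$ gives the controller $K^+$ of order $q+2$ with
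$$F^+=\begin{pmatrix}F&\mu^{3/2}G\mathsf c_y\\ \mu\mathsf b_uH&\Lambda\end{pmatrix},\qquad G^+=\begin{pmatrix}G\\ \mu\mathsf b_y\end{pmatrix},\qquad H^+=\begin{pmatrix}H&\mu^{3/2}\mathsf c_u\end{pmatrix}.$$
A *grid probe* has $\lambda$ in a fixed grid of spacing $\mu^2$ on $\Gamma$.

The algorithm uses estimates satisfying
$$|\hat\Phi-\Phi|\le\delta/4,\qquad \|\hat g-\nabla\Phi\|\le\eta/4. \tag{3}$$
Starting from $K_0$, it repeatedly performs the first applicable step.

1. **Descend.** If $\|\hat g\|>\eta$, set $K\leftarrow K-\hat g/(2L^2)$.
2. **Prune.** If a unit vector $v$ has $|Dv|^2+|Hv|^2\le\theta^2$, set $K\leftarrow(T^\top FT,\,T^\top G,\,HT)$, where the columns of $T$ form an orthonormal basis of $v^\perp$. One singular value decomposition tests this condition.
3. **Grow.** If some grid probe has $\hat\Phi(K^+)\le\hat\Phi(K)-2\delta$, set $K\leftarrow K^+$.
4. Otherwise, **stop** and output $K$.

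In Sections 3–6, both $a\lesssim b$ and $a=O(b)$ mean $\|a\|\le\kappa^cb$ for an absolute constant $c$ **independent of $c_2$ and $c_3$**. Let $\mathcal S$ be the set of stabilizing controllers of order at most $\kappa+2$ with $\Phi\le3\kappa$.

## 3. A priori bounds

We use a standard Lyapunov fact. If $Z\succeq0$ and $\mathsf AZ+Z\mathsf A^\top\preceq-I$, then $Z\succeq I/(2\|\mathsf A\|)$ and
$$\|e^{\mathsf At}\|^2\le2\|\mathsf A\|\|Z\|e^{-t/\|Z\|}. \tag{4}$$
Moreover, on symmetric matrices the inverse of $X\mapsto\mathsf AX+X\mathsf A^\top$ has norm at most $\|Z\|$.

**Lemma 1.** *Let $K\in\mathcal S$.*

*(a) We have $\mathbb E|x|^2,\mathbb E|u|^2\lesssim1$ and $\|G\|\lesssim\mu^{-1/2}$. Each of $\mathbb E|D\xi|^2$, $\|\Sigma\|$, $\|\Sigma_{22}^{-1}\|$ and $\|K\|$ is $O(\mu^{-2})$.*

*(b) The matrix $\bar\Sigma=\kappa^8\Sigma+\operatorname{diag}(2X_W,0)$ satisfies*
$$\mathcal A\bar\Sigma+\bar\Sigma\mathcal A^\top\preceq-\bar W,\qquad \bar W=\operatorname{diag}(I,\;I+GG^\top).$$

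*(c) All controllers within distance $1/L$ of $K$ are stabilizing, and $\|\nabla\Phi\|,\|\nabla^2\Phi\|\le L$ on this ball.*

*Proof.* (a) The bounds on $u$, $G$ and $D\xi$ follow from $\Phi\le3\kappa$. Stationarity of $x^\top X_Qx$ and (2) give
$$\mathbb E|x|^2\le\kappa\,\mathbb E[x^\top Qx]+2\,\mathbb E[x^\top X_QBu]+\operatorname{tr}(X_QW),$$
so $\mathbb E|x|^2\lesssim1$. The trace of the lower right block of (1) is
$$2\,\mathbb E|\xi|^2=2\,\mathbb E[\xi^\top(D\xi+GCx)]+\operatorname{tr}(GVG^\top)+q,$$
so $\mathbb E|\xi|^2\lesssim\mu^{-2}$. For a unit vector $v$, the same block gives
$$1\le-2\,\mathbb E\big[(v^\top\xi)\,v^\top(F\xi+GCx)\big]\lesssim\mu^{-1}(v^\top\Sigma_{22}v)^{1/2}.$$
Hence $\|\Sigma_{22}^{-1}\|\lesssim\mu^{-2}$. It follows that $\|H\|\lesssim\mu^{-1}$ and $\|D\|\lesssim\mu^{-2}$.

(b) For $X=\operatorname{diag}(2X_W,0)$, (2) and Young's inequality give
$$\mathcal AX+X\mathcal A^\top\preceq\operatorname{diag}(2\kappa W-I,\;4\kappa^4GG^\top).$$
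Add $\kappa^8$ times (1).

(c) Since $\|\bar\Sigma\|\lesssim\mu^{-2}$, every closed-loop matrix $\mathcal A'$ in the ball satisfies $\mathcal A'\bar\Sigma+\bar\Sigma\mathcal A'^\top\preceq-I/2$. It is therefore Hurwitz, with inverse Lyapunov operator of norm $O(\mu^{-2})$. Differentiating (1) twice bounds $\Sigma$ and its first two derivatives by a fixed power of $\kappa/\mu$. Finally, $\Phi$ is a polynomial of fixed degree in $(K,\Sigma)$. ∎

## 4. Excess states are visible

**Lemma 2.** *If $K\in\mathcal S$ has order $q>n$, then some unit vector $v$ satisfies*
$$|Hv|^2+|Dv|^4\le L\|\nabla\Phi(K)\|.$$
*For any $K\in\mathcal S$, a pruning step preserves stability and increases $\Phi$ by at most $\delta/4$.*

*Proof.* Put $N=2\mu^2M$, and let $P\succeq0$ solve
$$\mathcal A^\top P+P\mathcal A+\operatorname{diag}(Q,\;H^\top RH+D^\top ND)=0. \tag{5}$$
Differentiating (1) and pairing with $P$ gives
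$$\tfrac12\nabla_F\Phi=P_{21}\Sigma_{12}+(P_{22}+ND)\Sigma_{22},$$
$$\tfrac12\nabla_H\Phi=B^\top P_{11}\Sigma_{12}+(B^\top P_{12}+RH)\Sigma_{22}.$$
Since $q>n$, there is a unit vector $v$ with $\Sigma_{12}\Sigma_{22}^{-1}v=0$. Multiplying both formulas by $\Sigma_{22}^{-1}v$ shows that
$$r_1=P_{22}v+NDv,\qquad r_2=B^\top P_{12}v+RHv$$
have norm $O(\mu^{-2}\|\nabla\Phi\|)$.

Write $|a|_R^2=a^\top Ra$. Evaluating the quadratic form (5) at $(0,v)$ gives
$$2v^\top P_{21}BHv+2v^\top P_{22}(Dv-v)+|Hv|_R^2+|Dv|_N^2=0.$$
After substituting $r_1$ and $r_2$, this becomes
$$|Hv|_R^2+|Dv|_N^2+2v^\top P_{22}v=2r_1^\top Dv+2r_2^\top Hv=O(\mu^{-4}\|\nabla\Phi\|).$$
Every term on the left is nonnegative. Also $N\succeq2\mu^4\lambda_{\min}(\Sigma_{22})\,Dvv^\top D^\top$, so $|Dv|^4\lesssim\mu^{-6}|Dv|_N^2$. This proves the first claim.

For pruning, first replace $(D,H)$ by $(D(I-vv^\top),H(I-vv^\top))$. This moves $K$ by at most $\theta$. By Lemma 1(c), it preserves stability and increases $\Phi$ by at most $L\theta=\delta/4$.

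The state $v^\top\xi$ now affects neither the plant nor $T^\top\xi$, and deleting it gives exactly the pruned controller. The deletion preserves stability and $\tilde J$. It replaces $G$ and $M$ by $T^\top G$ and $T^\top MT$, so neither penalty increases. ∎

## 5. A suboptimal controller has a useful probe

Fix $K\in\mathcal S$. Open an input port $f=(f_u,f_y)$ in the noisy closed loop:
$$u=H\xi+f_u,\qquad d\xi=(F\xi+Gf_y)\,dt+G\,dy+d\beta .$$
Take as outputs
$$z=\big(x,\;u,\;\mu(D\xi+Gf_y)\big),\qquad e=(H\xi,\;\dot y).$$
With white noise $\mathsf w=(\dot w,\dot v,\dot\beta)$, this defines stable transfer matrices by
$$z=T_{11}\mathsf w+T_{12}f,\qquad e=T_{21}\mathsf w+T_{22}f .$$
Here $T_{11}$ and $T_{22}$ are strictly proper. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the $\mathcal H_2$ and $\mathcal H_\infty$ norms. Stationary signals are measured in root mean square.

**Lemma 3.** *Each $T_{ij}$ is a constant of norm $O(1)$ plus a strictly proper part of $\mathcal H_2$ norm $O(1)$. Moreover, $\|T_{ij}\|_\infty\lesssim\mu^{-1}$.*

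*Proof.* The constants involve only $I$, $V^{1/2}$ and $\mu G$. Each strictly proper part has the form $\mathcal C(sI-\mathcal A)^{-1}\mathcal B$. By Lemma 1(a) and the definitions,
$$\mathcal B\mathcal B^\top\preceq O(1)\,\bar W,\qquad \operatorname{tr}(\mathcal C\bar\Sigma\mathcal C^\top)\lesssim1.$$
Lemma 1(b) then gives the $\mathcal H_2$ bound.

For a unit vector $a$ and real $\omega$, put $b^*=a^*\mathcal C(i\omega I-\mathcal A)^{-1}$. By Lemma 1(b) and Cauchy–Schwarz,
$$b^*\bar Wb\le2\operatorname{Re}(a^*\mathcal C\bar\Sigma b)\lesssim(b^*\bar\Sigma b)^{1/2}\lesssim\mu^{-1}(b^*\bar Wb)^{1/2}.$$
Hence $|b^*\mathcal B|\lesssim\mu^{-1}$. ∎

For a covariance $Z$ of $z$, let
$$\Psi(Z)=\operatorname{tr}(QZ_{11})+\operatorname{tr}(RZ_{22})+\|Z_{33}\|_F^2 .$$
When $f=0$, we have $\Phi=\Psi(\operatorname{Cov}z)+\mu\|G\|_F^2$. Under the feedback $f=t\Delta e$, the derivative of $\Psi(\operatorname{Cov}z)$ at $t=0$ is the linear functional
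$$\ell(\Delta)=2\big\langle\operatorname{diag}(Q,R,2M)\,T_{11},\;T_{12}\Delta T_{21}\big\rangle_{\mathcal H_2}.$$
For stable, strictly proper $\Delta$, Lemma 3 gives
$$\|\Delta T_{21}\|_2\lesssim\|\Delta\|_2+\|\Delta\|_\infty,\qquad |\ell(\Delta)|\lesssim\mu^{-1}(\|\Delta\|_2+\|\Delta\|_\infty). \tag{6}$$
The functional is also defined for $\Delta_0=\operatorname{diag}(I_m,0)$. That feedback rescales $H$, so $\ell(\Delta_0)=\langle\nabla_H\Phi,H\rangle$.

**Lemma 4.** *There is a stable, strictly proper $\Delta_*$, depending only on the problem data, such that every $K\in\mathcal S$ satisfies*
$$\ell(\Delta_*)=-2(\tilde J-J^*)+\langle\nabla_H\Phi,H\rangle+O(\sqrt\mu). \tag{7}$$
*Moreover, $\Delta_*$ is an integral of probes against a positive measure of mass $O(1)$.*

*Proof.* **Construction.** Let $\Pi$ and $Y$ be the stabilizing solutions of the control and filter Riccati equations [14]. With $K_c=R^{-1}B^\top\Pi$ and $K_o=YC^\top V^{-1}$, these read
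$$A^\top\Pi+\Pi A+Q=K_c^\top RK_c,\qquad AY+YA^\top+W=K_oVK_o^\top .$$
The matrices $A_c=A-BK_c$ and $A_o=A-K_oC$ are Hurwitz.

On the nominal signals $e=(u,\dot y)$, run the filter
$$d\hat x=(A_o\hat x+Bu)\,dt+K_o\,dy,\qquad r=u+K_c\hat x,\qquad \dot\pi=A_c\pi-Br .$$
Let $\Delta_*$ be the map from $e$ to $(-K_c(\hat x+\pi),\,-C\pi)$.

**The identity.** The process $\hat x$ is the steady-state Kalman estimate. Since $\beta$ is independent of $(w,v)$, the error $x-\hat x$ has covariance $Y$ and is uncorrelated with $(\hat x,\xi)$. The usual completion of squares gives
$$\tilde J=\operatorname{tr}(\Pi W)+\mathbb E|u+K_cx|_R^2=J^*+\mathbb E|r|_R^2 .$$

The signal $f=(\Delta_*-\Delta_0)e$ has components $f_u=-K_c\pi-r$ and $f_y=-C\pi$. Therefore
$$\dot\pi=A\pi+Bf_u,\qquad GC\pi+Gf_y=0 .$$
So the response of $(x,\xi)$ to this input is exactly $(\pi,0)$, whatever the controller is. Consequently $T_{12}f=(\pi,f_u,-\mu GC\pi)$, and
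$$\ell(\Delta_*-\Delta_0)=2\,\mathbb E[x^\top Q\pi+u^\top Rf_u]-4\mu^2\,\mathbb E[(D\xi)^\top MGC\pi]. \tag{8}$$
Stationarity of $x^\top\Pi\pi$ and the control Riccati equation give
$$\mathbb E[x^\top Q\pi+u^\top Rf_u]=\mathbb E[(u+K_cx)^\top R(f_u+K_c\pi)]=-\mathbb E|r|_R^2=-(\tilde J-J^*).$$

**Bounds on the filter.** We have $Y\preceq\Sigma_{11}$, so $\|Y\|\lesssim1$. The noise-free total cost of $K$ from the initial state $(x_0,0)$ is at least $x_0^\top\Pi x_0$. Summing over an orthonormal basis and using Lemma 1(b),
$$\operatorname{tr}\Pi\le\operatorname{tr}\big(\operatorname{diag}(Q,H^\top RH)\bar\Sigma\big)\lesssim1 .$$
Thus $\|K_c\|,\|K_o\|\lesssim1$.

Next, $A_c^\top\Pi+\Pi A_c=-Q-K_c^\top RK_c$. As in Lemma 1(b), the matrix $Z=2X_Q+\kappa^8\Pi$ satisfies $A_c^\top Z+ZA_c\preceq-I$. The dual inequality holds for $A_o$ with $2X_W+\kappa^8Y$.

The state matrix $\mathsf A$ of $\Delta_*$ is block triangular, with diagonal blocks $A_o$ and $A_c$. By (4) and variation of constants,
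$$\|\mathsf A\|\le\kappa^c,\qquad \|e^{\mathsf At}\|\le\kappa^ce^{-t/\kappa^c},$$
where $c$ is absolute and independent of $c_1$. The same decay for $A_c$ gives $\mathbb E|\pi|^2\lesssim\mathbb E|r|^2\lesssim1$. The last term of (8) is therefore $O(\mu^2\cdot\mu^{-1}\cdot\mu^{-1/2})$, which proves (7).

**Decomposition into probes.** For large $c_1$, the contour $\Gamma$ encloses the spectrum of $\mathsf A$, and $\|\Delta_*(\lambda)\|\lesssim1$ on $\Gamma$. On the right edge this follows from the exponential bound. On the other edges it follows from $|\lambda|\ge2\|\mathsf A\|$.

By Cauchy's formula, the impulse response of $\Delta_*$ is
$$\frac1{2\pi i}\oint_\Gamma e^{\lambda t}\Delta_*(\lambda)\,d\lambda .$$
Take real parts entry by entry. Probes realize $\pm\operatorname{Re}e^{\lambda t}$ and $\pm\operatorname{Im}e^{\lambda t}$ in any single entry, so this is the required representation. ∎

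**Lemma 5.** *For $K\in\mathcal S$ and any probe $\Delta$, the controller $K^+$ is stabilizing and*
$$\Phi(K^+)=\Phi(K)+\mu^{5/2}\ell(\Delta)+O(\mu^3).$$

*Proof.* Put $t=\mu^{5/2}$. Let $\xi'$ be the two new states and $\beta'$ their noise, and let $o=(sI-\Lambda)^{-1}\dot\beta'$. Both the $\mathcal H_2$ and $\mathcal H_\infty$ norms of $(sI-\Lambda)^{-1}$ are $O(1)$. The controller $K^+$ closes the port by
$$\xi'=o+\mu(sI-\Lambda)^{-1}\mathsf b\,e,\qquad f=\mu^{3/2}\mathsf c\,\xi'=t\Delta e+\mu^{3/2}\mathsf c\,o .$$
By Lemma 3, $\|t\Delta T_{22}\|_\infty\lesssim\mu^{3/2}$, which is below $1/2$ for large $c_2$. The small-gain theorem gives internal stability. With $U=(I-t\Delta T_{22})^{-1}$,
$$\|U-I\|_\infty\lesssim\mu^{3/2},\qquad f=U\big(t\Delta T_{21}\mathsf w+\mu^{3/2}\mathsf c\,o\big)=O(\mu^{3/2}).$$
Hence
$$z=T_{11}\mathsf w+tT_{12}\Delta T_{21}\mathsf w+tT_{12}(U-I)\Delta T_{21}\mathsf w+\mu^{3/2}T_{12}U\mathsf c\,o .$$
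The four terms have sizes $O(1)$, $O(\mu^{3/2})$, $O(\mu^3)$ and $O(\mu^{3/2})$. For the last one, use $\|T_{12}\mathsf c(sI-\Lambda)^{-1}\|_2\lesssim1$ and $\|T_{12}(U-I)\|_\infty\lesssim\mu^{1/2}$. The last term is also independent of the other three. Since $\Psi$ is a quadratic polynomial, $\Psi(\operatorname{Cov}z)$ changes by $t\ell(\Delta)+O(\mu^3)$.

It remains to count the penalties on the new states. The new rows of $G^+$ add at most $\mu^3$.

Since $e=T_{21}\mathsf w+O(\mu^{1/2})$, we have $H\xi=O(1)$ and $\xi'=o+O(\mu)$. The matrix $M^+$ is the covariance of $(z_3,z_4)$, where $z_3$ is the third component of $z$ and
$$z_4=\mu\big(\mu\mathsf b_uH\xi+(\Lambda+I)\xi'\big)=\mu(\Lambda+I)o+O(\mu^2).$$
The signal $o$ is correlated only with the fourth term in the expansion of $z$. So $\mathbb E[z_4z_3^\top]$ and $\mathbb E[z_4z_4^\top]$ are both $O(\mu^2)$, and the new blocks add $O(\mu^4)$ to $\|M^+\|_F^2$. ∎

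## 6. Proof of Theorem 1

**Termination and stability.** Assume (3), and consider the potential $\Phi+q\delta/4$. Initially it is at most $2\kappa$. We show inductively that it never increases and that all iterates lie in $\mathcal S$.

- A descent step has length at most $1/L$, and $\langle\nabla\Phi,\hat g\rangle\ge\frac34\|\hat g\|^2$. By Lemma 1(c), it preserves stability and lowers the potential by at least $\eta^2/(4L^2)$.
- A pruning step does not increase the potential, by Lemma 2.
- Step 3 is reached only when $\|\nabla\Phi\|\le2\eta$ and $q\le n$. Indeed, if $q>n$, Lemma 2 gives $|Hv|^2+|Dv|^4\le\theta^4/4$, so Step 2 applies.
- An accepted probe lowers $\Phi$ by at least $\delta$, and hence lowers the potential by at least $\delta/2$.

Every tested $K^+$ is stabilizing and has $\Phi\le2\kappa+O(\mu^{3/2})\le3\kappa$, by Lemma 5 and (6). This proves conclusion 2 and the bound on the output order.

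There are at most $8\kappa L^2/\eta^2$ descent steps, $4\kappa/\delta$ growth steps and $q_0+8\kappa/\delta$ pruning steps. Each scan tests $O(\mu^{-2})$ probes. All these numbers are polynomial in $\kappa/\varepsilon$.

**Optimality.** Suppose Step 3 is reached with $\tilde J-J^*>\varepsilon$. We have $\langle\nabla_H\Phi,H\rangle=O(\eta\mu^{-2})=O(\mu)$ and $\sqrt\mu=\varepsilon\kappa^{-c_2/2}$. For large $c_2$, (7) therefore gives $\ell(\Delta_*)\le-\varepsilon$.

By the integral representation in Lemma 4, some probe has $\ell(\Delta)\le-\varepsilon\kappa^{-c}$, with $c$ independent of $c_2$. Moving its pole to the nearest grid point changes $\Delta$ by $O(\mu^2)$ in both norms. By (6), this changes $\ell$ by $O(\mu)$. For the resulting grid probe, Lemma 5 gives
$$\Phi(K^+)-\Phi(K)\le\mu^{5/2}\big(-\varepsilon\kappa^{-c}+O(\sqrt\mu)\big)\le-3\mu^3,$$
again for large $c_2$. This probe passes the test in Step 3. So the algorithm stops only when $J\le\tilde J\le J^*+\varepsilon$.

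**Rollouts.** Let $h=\eta/(12L^2)$, and suppose $\Phi$ is evaluated to accuracy $Lh^2$. By Lemma 1(c), forward differences with step $h$ estimate each partial derivative to within $3Lh$. There are at most $L$ parameters, so (3) holds. The queried controllers have $\Phi\le2\kappa+1$ and lie in $\mathcal S$.

For $K\in\mathcal S$, run the noisy loop from $\zeta=(x,\xi)=0$ for time $\tau$, and let
$$\hat\Sigma=\frac1\tau\int_0^\tau\zeta_t\zeta_t^\top\,dt .$$
Substituting $\hat\Sigma$ for $\Sigma$ in $\Phi$ requires only the accumulated cost and the path of $\xi$.

By (4) and Lemma 1, $\|e^{\mathcal At}\|\le Le^{-t/L}$. Moreover,
$$\operatorname{Cov}\zeta_t=\Sigma-e^{\mathcal At}\Sigma e^{\mathcal A^\top t},\qquad \|\mathbb E\,\zeta_t\zeta_s^\top\|\le L^2e^{-|t-s|/L}.$$
The Gaussian fourth-moment formula then gives $\mathbb E\|\hat\Sigma-\Sigma\|_F^2\le\operatorname{poly}(L)/\tau$ for $\tau\ge1$.

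One rollout of length $\operatorname{poly}(L)$ therefore attains the required accuracy with probability at least $3/4$. Take the median of logarithmically many independent rollouts for each query. A union bound over the polynomially many queries, each conditioned on the success of the earlier ones, proves conclusion 3. ∎

## 7. Proof of Theorem 2

In this section there is no training noise or penalty. The symbols $O$ and $o$ have their usual meanings, and auxiliary letters are reused.

Write the closed-loop transfer matrix as
$$T_K=P_{11}+P_{12}\mathbf K(I-P_{22}\mathbf K)^{-1}P_{21},\qquad \mathbf K(s)=H(sI-F)^{-1}G .$$
Then $J=\|T_K\|_2^2$ and $J_0=\|P_{11}\|_2^2$. Here $P_{22}=C(sI-A)^{-1}B$, and
$$P_{12}=\begin{pmatrix}Q^{1/2}(sI-A)^{-1}B\\R^{1/2}\end{pmatrix},\qquad P_{21}=\begin{pmatrix}C(sI-A)^{-1}W^{1/2}&V^{1/2}\end{pmatrix}.$$

Let $A^\top\Pi_0+\Pi_0A+Q=0$ and $AX_0+X_0A^\top+W=0$. Define
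$$\mathbf h(s)=B^\top\Pi_0(sI-A)^{-1}X_0C^\top .$$
At $u=0$, a small input $\delta u$ changes the cost by $2\,\mathbb E[x^\top\Pi_0B\,\delta u]$ to first order. Hence, for $\lambda>0$ and any $m\times p$ matrix $Z$,
$$\Big\langle P_{11},\;P_{12}\frac{Z}{s+\lambda}P_{21}\Big\rangle_{\mathcal H_2}=\langle\mathbf h(\lambda),Z\rangle_F. \tag{9}$$
The functions $1/(s+\lambda)$ span a dense subspace of $\mathcal H_2$. If $\mathbf h\equiv0$, then $P_{11}$ is orthogonal to $T_K-P_{11}$ for every stabilizing $K$, and so $J_0=J^*$. We may therefore fix a unit vector $g_0$ with $k(s):=\mathbf h(s)g_0\not\equiv0$.

**Step 1: a boundary point.** For $\lambda,\tau>0$ and a unit vector $h$ to be chosen, put $g=\tau g_0$ and
$$\bar F=\begin{pmatrix}-\lambda&0\\ \lambda&0\end{pmatrix}\oplus(-I_{q-2}),\qquad \bar G=e_2g^\top,\qquad \bar H=he_1^\top .$$
The controller $\bar K$ has zero transfer function. Its closed loop has a simple eigenvalue $0$, and all other eigenvalues are stable.

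Near $\bar K$, this eigenvalue is a smooth real function $-\alpha(K)$, and $K$ is stabilizing exactly when $\alpha>0$. Separate this mode, as [12] does for state feedback:
$$T_K(s)=T_K^0(s)+\frac{\chi(K)}{s+\alpha(K)} .$$
The residue $\chi$ and the stable part $T^0_K$ depend smoothly on $K$. For $\alpha>0$,
$$J=S+E,\qquad S=\|T_K^0\|_2^2+2\langle T_K^0(\alpha),\chi\rangle_F,\qquad E=\frac{\|\chi\|_F^2}{2\alpha}.$$
The function $S$ is smooth across $\alpha=0$, and $S(\bar K)=J_0$.

Let $\mathcal M$ be the smooth manifold of controllers near $\bar K$ for which $\binom FH$ has rank $q-1$. Each of them has an unobservable mode at zero, so $\alpha=0$ and $\chi=0$ on $\mathcal M$.

**Step 2: derivatives normal to $\mathcal M$.** A normal vector $\nu$ at $\bar K$ changes only the second column of $\binom FH$, by a vector orthogonal to the other columns. So it changes $F_{12}$, $F_{22}$ and $He_2$ by amounts $\lambda w$, $\psi$ and $b$ satisfying
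$$-\lambda^2w+\lambda\psi+h^\top b=0. \tag{10}$$
Let primes denote derivatives along $\nu$, and put $u=b+wh$. Direct calculation gives
$$\mathbf K'(s)=\Big(\frac us-\frac{wh}{s+\lambda}\Big)g^\top,\qquad \chi'=P_{12}(0)\,ug^\top P_{21}(0).$$
In particular, $\|\chi'\|_F\ge\sigma\tau|u|$, where $\sigma=\sqrt{\lambda_{\min}(R)\lambda_{\min}(V)}$.

At $\bar K+t\nu$, the small eigenvalue solves
$$(s+\lambda)\big(s-t\psi-tg^\top P_{22}(s)b\big)=t\lambda w\big(\lambda+g^\top P_{22}(s)h\big).$$
Thus $-\alpha'=\psi+\lambda w+g^\top P_{22}(0)u$, and (10) becomes
$$(1+2\lambda^2)w=h^\top u-\lambda\alpha'-\lambda g^\top P_{22}(0)u. \tag{11}$$
If $\alpha'=0$ and $\chi'=0$, then $u$, $w$, $b$ and $\psi$ vanish in turn. So $\nu\mapsto(\alpha',\chi')$ is injective on the normal space.

Next, $S'=2\langle P_{11},(T^0)'\rangle_{\mathcal H_2}+2\langle P_{11}(0),\chi'\rangle_F$. The term of $\mathbf K'$ with pole $-\lambda$ is evaluated by (9). For the term $ug^\top/s$, apply (9) with a small positive parameter, separate the corresponding pole, and let the parameter tend to zero. The result is
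$$S'=2\tau\,u^\top k(0)-2\tau w\,h^\top k(\lambda).$$

For small $\lambda>0$ we have $k(\lambda)\ne0$. Given $a>0$, choose
$$h=\frac{k(\lambda)}{|k(\lambda)|},\qquad \tau=\frac{a(1+2\lambda^2)}{2\lambda|k(\lambda)|}.$$
Substituting (11) gives
$$S'=a\alpha'+\tau u^\top\Big[2k(0)-\frac{2k(\lambda)}{1+2\lambda^2}+aP_{22}(0)^\top g_0\Big].$$
Fix first $a$ and then $\lambda$ so small that the bracket has norm at most $\sigma\sqrt a/2$. Then every normal vector satisfies
$$|S'-a\alpha'|\le\tfrac12\sqrt a\,\|\chi'\|_F. \tag{12}$$

**Step 3: the flow is attracted to $\mathcal M$.** Let $K$ be stabilizing and near $\bar K$. Let $\nu$ now be the vector from the nearest point of $\mathcal M$ to $K$, and let $d=\|\nu\|>0$. Then $\nabla d=\nu/d$. Since $\alpha$ and $\chi$ vanish on $\mathcal M$, their derivatives at $K$ satisfy
$$\partial_\nu\alpha=\alpha+O(d^2),\qquad \partial_\nu\chi=\chi+O(d^2).$$
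Normal spaces vary continuously. So, as $K\to\bar K$, injectivity and (12) give
$$d=O(\alpha+\|\chi\|_F),\qquad \partial_\nu S\ge a\alpha-\tfrac12\sqrt a\,\|\chi\|_F-o(d).$$
Because $\|\chi\|_F^2=2\alpha E$, each of $\|\chi\|_F$, $d$ and $d^2/\alpha$ is $O(\alpha+E)$. Therefore
$$\partial_\nu E=\frac{\langle\chi,\partial_\nu\chi\rangle_F-E\,\partial_\nu\alpha}{\alpha}=E+O\big((\alpha+E)^2\big).$$
Using $\sqrt a\,\|\chi\|_F\le a\alpha+E$, we conclude that
$$\partial_\nu J\ge\tfrac12(a\alpha+E)-o(\alpha+E)\qquad\text{as }K\to\bar K\text{ and }E\to0 .$$
Since $E=J-S$, there are constants $r,c>0$ such that
$$\langle\nabla J,\nabla d\rangle\ge c \tag{13}$$
for every stabilizing $K$ with $\|K-\bar K\|\le r$ and $J(K)\le J_0+r$. Shrink $r$ so that $S\ge J_0-\gamma$ on this ball.

Consider the open set of stabilizing controllers with $\|K-\bar K\|<r_0$ and $J<J_0+r$. It is nonempty: give the $(2,2)$ entry of $\bar F$ a small negative value.

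Along the flow from this set, $J$ decreases. While the trajectory stays in the ball, (13) gives $\dot d\le-c$, so this can last for time at most $r_0/c$. Also $\int\|\dot K\|^2dt\le J_0+r$, so the path traced during this time has length at most $\sqrt{(J_0+r)r_0/c}$. For small $r_0$, the trajectory therefore never leaves the ball.

It follows that the trajectory has finite lifetime and finite length. Its limit is not stabilizing, since otherwise the solution could be continued. Throughout, $J\ge S\ge J_0-\gamma$. ∎

## 8. Remarks

**Why oscillators are used.** The negative curvature obtained by appending real modes, as in [3–5], can be exponentially small. For $k\ge2$, identify $\mathbb R^{2k}$ with $\mathbb C^k$, let $N$ be the upper shift, and take
$$A=(-1-\tfrac1k+3i)I+N,\quad Bu=ue_1,\quad Cx=\operatorname{Re}x_k,\quad Q=W=-(A+A^*),\quad R=V=1.$$
Then $\Pi_0=X_0=I$ and $P_{22}=0$. Starting from the zero controller, $\kappa$ can be taken linear in $k$. Moreover,
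$$\mathbf h(s)=\tfrac12\sum_\pm\big(s+1+\tfrac1k\pm3i\big)^{-k}.$$
By (9), the Hessian of $J$ at the stationary point $(-\lambda I,0,0)$ has norm at most $2\cdot3^{-k}$ for **every** real $\lambda>0$.

In contrast, $|\mathbf h(\frac1k+3i)|\ge\frac12(e^{-2}-6^{-k})>\frac1{20}$. For an oscillator with poles $-\frac1k\pm3i$ and suitable phase, the cost is a quadratic function of its gain. The linear coefficient is bounded away from zero and the quadratic coefficient is at most $\operatorname{poly}(k)$. This oscillator therefore lowers the cost by at least $1/\operatorname{poly}(k)$.

**Limits of the results.** The polynomial in Theorem 1 has large degree, which I have not tried to optimize. The method needs a stabilizing initial controller, an upper bound $\kappa$, and two extra states during the search. I do not prove a $\log(1/\varepsilon)$ rate, or that the search can be confined to order exactly $n$. Theorem 2 concerns gradient flow and makes no claim about particular discrete step-size rules.
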